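\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unmu}{\underline{\mu}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of bistable wavefronts]{Uniqueness and stability of bistable wavefronts in the Gurtin--MacCamy model with a unimodal birth function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diffusive Gurtin--MacCamy model with a strong Allee effect and a unimodal birth function $f$. We prove that it has exactly one traveling front which is monotone below the critical point of $f$, and that this front is nonlinearly exponentially stable with asymptotic phase. The maturation delay is arbitrary. The only quantitative restriction is $f'>-1$, and the constant $-1$ is optimal. In this regime the model has in general no comparison principle, and the front may overshoot the positive equilibrium. The main tool is a pair of estimates, independent of the age structure, for the Green function of the region where the feedback is negative. For monotone and quasi-monotone birth functions we also prove that the front attracts all front-like initial data.
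\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The role of traveling waves in the theory of invasions with a strong Allee effect rests on a theorem of Fife and McLeod \cite{FM}: the bistable reaction-diffusion equation has a single front, and this front is exponentially stable. Uniqueness singles out an invasion speed, and stability makes that speed observable. Both properties were later obtained for large classes of nonlocal and delayed equations that obey a comparison principle; see \cite{Chen,MW,SZ,WLR}.

In a structured population, however, the comparison principle is usually lost. Crowding makes the number of births decrease at high densities, and this negative feedback acts only after the newborns have matured. For a hump-shaped birth function such as $pu^2e^{-u}$, the population behind an invasion front can therefore exceed its equilibrium value. In discrete-time models, strong overcompensation even makes the speed fluctuate \cite{NL,Sul}. The aim of this paper is to find out how much overcompensation an age-structured population can have while still invading through a unique and stable front.

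We work with the model of Gurtin and MacCamy \cite{GM}, with spatial diffusion:
\begin{equation}\label{GM}
\begin{dcases}
(\partial_t+\partial_a-\partial_{xx})u(t,a,x)=-\mu(a)u(t,a,x), & t>0,\ a>0,\ x\in\R,\\
u(t,0,x)=f\left(\int_0^{\infty}\beta(a)u(t,a,x)\dd a\right), & t>0,\ x\in\R.
\end{dcases}
\end{equation}
The variable $a$ is the age, $\mu$ is the mortality, $\beta$ is the fertility, and $f$ is a bistable birth function.

Griette, Herrera and Kang \cite{GHK} recently constructed a monotone front of \eqref{GM} for increasing $f$, using the theory of Fang and Zhao \cite{FZ}. They also described its tails and gave a condition for its speed to be positive. The uniqueness of the speed and the stability of the front are not addressed there. For non-monotone $f$, the closest results concern the delayed equation $u_t=u_{xx}-u+f(u(t-\tau,x))$. Alfaro, Ducrot and Giletti \cite{ADG} constructed bistable waves by a degree argument and showed that they can oscillate. Trofimchuk and Volpert \cite{TV} continued a branch of fronts in $\tau$ for as long as they stay monotone, and pointed out that almost nothing is known about uniqueness. Oscillating \emph{monostable} waves are known to be stable under suitable conditions \cite{LLLM,Solar}. We are not aware of a corresponding theorem in the bistable case.

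The monostable proofs estimate $f'$ by its absolute value. This cannot be done for a bistable front, because translations give a neutral mode and no loss is affordable. We treat the two signs of $f'$ separately instead. The feedback is positive on a half-line ahead of the front and negative on the complementary half-line, the wake. Solving the linearized equation in the wake leaves an effective kernel on the first half-line. We prove that \emph{this kernel is positive, for every age structure, when $f'>-1$}. A second estimate on the same kernel prevents the wake from returning to the critical point of $f$. The two estimates yield a Perron--Frobenius theory for the stationary problem, although the evolution is not order preserving. They allow us to deform the age structure into that of the reaction-diffusion equation without creating or losing fronts. Finally, a factorization of the Laplace transform of the linearized equation reduces all complex growth rates to the stationary problem.

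The remaining tools are classical. Deformation to a local equation was used for monotone fronts in \cite{BFRW,EM,TV}, and Dyson \cite{Dyson} used a related homotopy for non-monotone fronts in neural fields. The symmetrizing weight $e^{cz/2}$ goes back at least to \cite{FM,Sat}.

\subsection{Assumptions and main results}

Let $X$ be the space of bounded uniformly continuous functions on $\R$, with the sup-norm $\|\cdot\|$, and let $Y=L^1((0,\infty);X)$. Integration along characteristics defines a semiflow for \eqref{GM} on $Y$; see Section~\ref{sec:integral}. We set
\[
\Pi(a)=e^{-\int_0^a\mu},\qquad \gamma(a)=\beta(a)\Pi(a),\qquad H(\lambda)=\int_0^\infty\gamma(a)e^{\lambda a}\dd a .
\]

\begin{assumption}\label{as1}
The parameters of \eqref{GM} satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item $\beta$ and $\mu$ are bounded and measurable, $\beta\ge0$, $\mu\geq\unmu>0$, and $\int_0^\infty\gamma=1$.
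\item $f\in C^1(\R)$ has a bounded derivative and fixed points $0<\theta<1$. Moreover $f(u)<u$ on $(0,\theta)$, $f(u)>u$ on $(\theta,1)$, $f'(0)<1$ and $f'(1)<1$.
\item There is $m\in(\theta,1]$ such that $f$ is strictly increasing on $[0,m]$, $M:=f(m)\geq1$, and
\[
-1<f'(u)\le 0\qquad\text{for } m<u\le M .
\]
\end{enumerate}
\end{assumption}

If $m=1$, then $M=1$ and the last condition is void. This case contains the setting of \cite{GHK}. We put $\rho=0$ if $m=1$, and $\rho=\max_{[m,M]}|f'|$ if $m<1$; in the latter case $f'(m)=0$. Thus $\rho<1$, and $f$ maps each of $[0,M]$ and $[m,M]$ into itself.

\begin{definition}
A \emph{traveling wave} is a pair $(c,U)\in\R\times Y$ such that $U(a,x-ct)$ solves \eqref{GM}, $U(a,-\infty)=\Pi(a)$ and $U(a,+\infty)=0$. Its \emph{profile} is $\phi=\int_0^\infty\beta(a)U(a,\cdot)\dd a$. The wave is a \emph{bistable wavefront} if $0\le\phi\le M$ and $\min\{\phi,m\}$ is nonincreasing.
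\end{definition}

For $m=1$ these are the monotone wavefronts of \cite{GHK}. For $m<1$ the profile is free to oscillate above the level $m$. We write $U_\xi(a,x)=U(a,x-\xi)$ and $\phi_\xi=\phi(\cdot-\xi)$.

\begin{theorem}\label{thm1}
Under Assumption~\ref{as1}, the model \eqref{GM} has exactly one bistable wavefront $(c,U)$, up to translation. Its profile satisfies $\phi'<0$ wherever $\phi\le m$. If $\int_0^1(f(u)-u)\dd u\neq0$, then $c$ has the sign of this integral.
\end{theorem}

Our main result is the stability of this front.

\begin{theorem}\label{thm2}
Under Assumption~\ref{as1}, let $(c,U)$ be the bistable wavefront. There are $\eps,\eta,C>0$ with the following property. If $\|u_0-U\|_Y\le\eps$, then there is $\xi\in\R$ such that the solution of \eqref{GM} with initial datum $u_0$ satisfies
\begin{equation}\label{eq:stab}
|\xi|+e^{\eta t}\,\|u(t)-U_{ct+\xi}\|_Y\le C\|u_0-U\|_Y\qquad\text{for all }t\ge0 .
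\end{equation}
\end{theorem}

The perturbation need not decay in space. The next statement shows that these theorems do cover non-monotone fronts, and that the bound on $f'$ cannot be lowered.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If Assumption~\ref{as1} holds, $M>1$ and $\beta$ has compact support, then the profile of the wavefront satisfies $\sup\phi>1$.
\item If $f$ satisfies Assumption~\ref{as1}-(ii) and $f'(1)<-1$, then there are $\beta,\mu$ satisfying Assumption~\ref{as1}-(i) for which no traveling wave has the stability property of Theorem~\ref{thm2}.
\end{enumerate}
\end{proposition}

\begin{remark}
After scaling, the birth function $pu^2e^{-u}$ becomes $f(u)=u^2e^{b(1-u)}$, $u\geq 0$, with $b>1$. It is increasing on $[0,1]$ only for $b\le2$. Since $\min f'=-(2+2\sqrt2)\,e^{b-2-\sqrt2}/b$, Theorems~\ref{thm1} and \ref{thm2} apply for $1<b\le2.9$. Proposition~\ref{prop:sharp}-(ii) applies for $b>3$.
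\end{remark}

Stability becomes global under an additional hypothesis, which is an analogue of the exponential ordering of Smith and Thieme \cite{ST}. Here $*$ is the convolution on $(0,\infty)$.

\begin{assumption}\label{as2}
There is $\kappa\in[0,1)$ such that $f(u)+\kappa u$ is strictly increasing on $[0,M]$ and the solution $\Gamma$ of $\Gamma+\kappa\,\gamma*\Gamma=(1+\kappa)\gamma$ is nonnegative.
\end{assumption}

When $m=1$ this holds with $\kappa=0$ for every $\gamma$. In particular, it always holds in the setting of \cite{GHK}.

\begin{theorem}\label{thm3}
Let Assumptions~\ref{as1} and \ref{as2} hold. Let $u_0\in Y$ satisfy $0\le u_0\le M\Pi$, and suppose that for some $\theta_-<\theta<\theta_+$ and almost every $a$,
\[
\liminf_{x\to-\infty}u_0(a,x)\ge\theta_+\Pi(a),\qquad \limsup_{x\to+\infty}u_0(a,x)\le\theta_-\Pi(a).
\]
Then $\|u(t)-U_{ct+\xi}\|_Y=O(e^{-\eta t})$ for some $\xi\in\R$. In particular, every traveling wave with values between $0$ and $M\Pi$ is a translate of $(c,U)$.
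\end{theorem}

Without Assumption~\ref{as2} our stability result is local, and we do not exclude traveling waves for which $\min\{\phi,m\}$ fails to be monotone.

Section~\ref{sec:integral} contains the integral formulation and the two estimates on the Green function of the wake. In Section~\ref{sec:waves} we show that wavefronts are nondegenerate and can be continued with respect to $\gamma$. Section~\ref{sec:linear} describes the large-time behavior of the linearized equation. The results stated above are proved in Section~\ref{sec:proofs}.

\section{The integral formulation}\label{sec:integral}

Fix $c\in\R$ and write all solutions in the moving coordinate $z=x-ct$. Let $K(a,z)=(4\pi a)^{-1/2}e^{-z^2/4a}$, and let $S(a)$ be the convolution with $K(a,\cdot+ca)$. This is a contraction semigroup on $X$. The solution of \eqref{GM} with datum $u_0\in Y$ is
\[
u(t,a)=\begin{dcases}\Pi(a)S(a)f(w(t-a)),&a<t,\\ \frac{\Pi(a)}{\Pi(a-t)}S(t)u_0(a-t),&a>t,\end{dcases}
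\]
where $w(t)=\int_0^\infty\beta(a)u(t,a)\dd a$ is the unique solution in $C([0,\infty);X)$ of
\begin{equation}\label{eq:renewal}
\begin{gathered}
w(t)=\int_0^t\gamma(a)S(a)f(w(t-a))\dd a+F[u_0](t),\\
F[u_0](t)=S(t)\int_0^\infty\frac{\gamma(a+t)}{\Pi(a)}u_0(a)\dd a .
\end{gathered}
\end{equation}
Note that $\|F[u_0](t)\|\le\|\beta\|_\infty e^{-\unmu t}\|u_0\|_Y$. As in \cite{GHK}, the formula $U(a)=\Pi(a)S(a)f(\phi)$ identifies traveling waves with the solutions $\phi\in X$ of
\begin{equation}\label{eq:profile}
\phi=Gf(\phi),\qquad\phi(-\infty)=1,\qquad\phi(+\infty)=0,
\end{equation}
where
\[
G(z)=\int_0^\infty\gamma(a)K(a,z+ca)\dd a .
\]
We use the same letter for a kernel and its convolution operator. For any solution $u$ and any traveling wave $(c,U)$, the formulas above give
\begin{equation}\label{eq:Y}
\|u(t)-U\|_Y\le\|f'\|_\infty\int_0^te^{-\unmu a}\|w(t-a)-\phi\|\dd a+e^{-\unmu t}\|u_0-U\|_Y .
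\end{equation}
Every probability density on $(0,\infty)$ that is bounded by a decaying exponential has the form $\beta\Pi$, with a constant $\mu$. Our results therefore apply to all such densities.

\subsection{Properties of the kernel}

The kernel $G$ is positive and belongs to $W^{1,1}(\R)$, because $\|\partial_zK(a,\cdot)\|_{L^1}=(\pi a)^{-1/2}$. As a function of $c$, it is continuous in $W^{1,1}$ and of class $C^1$ in $L^1$. With $\bar a=\int_0^\infty a\gamma(a)\dd a$, we have
\[
\int_\R G=1,\qquad\int_\R zG(z)\dd z=-c\bar a,\qquad\int_\R e^{\lambda z}G(z)\dd z=H(\lambda^2-c\lambda).
\]
Expanding the square in $K(a,z+ca)$ gives
\begin{equation}\label{eq:A}
G(z)=e^{-cz/2}A(z),\qquad A(z)=\int_0^\infty\gamma(a)e^{-c^2a/4}K(a,z)\dd a .
\end{equation}
The kernel $A\in W^{1,1}(\R)$ is even and decreasing on $(0,\infty)$, and its mass is $\alpha:=H(-c^2/4)\le1$. Its Fourier transform is $H(-c^2/4-\zeta^2)\in(0,1]$, so that $0\le A\le I$ on $L^2(\R)$. We write
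\[
\tilde v(z)=e^{cz/2}v(z),\qquad\text{so that}\qquad\widetilde{Gv}=A\tilde v .
\]

\begin{lemma}\label{lem:decay}
Let $q,v$ be bounded measurable functions with $\limsup_{|z|\to\infty}|q(z)|<1$ and $|v|\le G|qv|$. Then $e^{\lambda z}v\in L^1\cap L^\infty$ for $\lambda\in\{0,c/2,c\}$.
\end{lemma}

\begin{proof}
There are $\nu<1$ and $C,Z>0$ such that $|v|\le\nu G|v|+CG\one_{[-Z,Z]}$. Suppose that $\nu H(\lambda^2-c\lambda)<1$. Bounding the indicator by a multiple of $e^{-\lambda z}$ and iterating, we get $|v|\le C_\lambda e^{-\lambda z}$. The condition on $\lambda$ holds in a neighborhood of the closed interval with endpoints $0$ and $c$.
\end{proof}

\subsection{The Green function of the wake}

The Neumann series for $(I+Ar)^{-1}$ gives bounds that blow up as $\alpha\sup r\to1$. The next lemma uses the shape of $A$ to remove this defect.

\begin{lemma}\label{lem:bound}
Let $r\colon\R\to[0,1]$ and $\chi$ be measurable, with $0\le\chi\le1$ wherever $r>0$. If $W$ is bounded and $W=A\big(r(\chi-W)\big)$, then
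\[
-\tfrac89\alpha^2\le W\le1+\alpha .
\]
\end{lemma}

\begin{proof}
Put $J=A/\alpha$. We first show that
\begin{equation}\label{eq:JJ}
\int_\R(J*J-J)^+\le\frac12,\qquad\int_\R(J*J-2J)^+\le\frac14 .
\end{equation}
Let $I_R$ be the uniform probability density on $[-R,R]$. An even unimodal density is a mixture of these (Khinchin's representation), so $J=\int_0^1I_{R(t)}\dd t$ with $R$ positive and nondecreasing. Hence
\[
J*J=2\int_0^1\!\!\int_0^tI_{R(t)}*I_{R(t')}\dd t'\dd t .
\]
For $R'\le R$ we have $\frac12I_R\le I_R*I_{R'}\le I_R$ on $[-R,R]$, and the mass of $I_R*I_{R'}$ outside this interval is $R'/(4R)\le\frac14$. This gives the second inequality in \eqref{eq:JJ}. It also shows that both $J*J$ and $J$ dominate $\int_0^1tI_{R(t)}\dd t$, which has mass $\frac12$. This gives the first one.

Set $\bar r=\alpha r\le\alpha$. Fix $x$, and define
\[
j(y)=J(x-y),\qquad j_2(y)=\int_\R J(x-y')\bar r(y')J(y'-y)\dd y'\le\alpha\,(J*J)(x-y).
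\]
Using the equation for $W$ once and twice, we obtain
\[
W(x)=\int\bar rj(\chi-W)\qquad\text{and}\qquad W(x)=\int\bar rj\chi-\int\bar rj_2(\chi-W).
\]
The sum of these identities is
\begin{equation}\label{eq:2W}
2W(x)=\int\bar r\,(2j-j_2)\chi+\int\bar r\,(j_2-j)W .
\end{equation}
By \eqref{eq:JJ}, $\int(j_2-j)^+\le\alpha/2$ and $\int(j_2-2j)^+\le\alpha/4$. Let
\[
p=\int\bar rj=\int j_2\le\alpha,\qquad n=\int\bar r\,(j-j_2)^+,\qquad D=2-\frac{\alpha^2}2\ge\frac32 .
\]
Clearly $n\le p$. Since $\int(j-j_2)^+=1-p+\int(j_2-j)^+$, we also have $n\le\alpha(1-p+\alpha/2)$. As $\alpha\le1$, these two bounds imply
\[
n\le\frac{\alpha(2+\alpha)}{2(1+\alpha)}\le\frac{\alpha D}2,\qquad p+n\le\alpha\Big(2-\frac\alpha2\Big)\le\alpha D .
\]
Let $W_\pm=\sup W^\pm$. We use $-(j_2-2j)^+\le(2j-j_2)\chi\le j+(j-j_2)^+$ in \eqref{eq:2W} and take the supremum over $x$:
\[
2W_+\le\alpha D+\frac{\alpha^2}2W_++\frac{\alpha D}2W_-,\qquad
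2W_-\le\frac{\alpha^2}4+\frac{\alpha^2}2W_-+\frac{\alpha D}2W_+ .
\]
Thus $W_+\le\alpha+\frac\alpha2W_-$ and $W_-\le\frac{\alpha^2}6+\frac\alpha2W_+$. It follows that $W_-\le\frac23\alpha^2+\frac14W_-$. Hence $W_-\le\frac89\alpha^2$, and then $W_+\le1+\alpha$.
\end{proof}

In the rest of this section, $r$ is a measurable function such that
\begin{equation}\label{eq:r}
0\le r\le\rho<1,\qquad r=0\ \text{ on }(0,\infty).
\end{equation}
We define
\begin{equation}\label{eq:B}
B=(I+Ar)^{-1}A=\sum_{n\ge0}(-Ar)^nA=A^{1/2}\big(I+A^{1/2}rA^{1/2}\big)^{-1}A^{1/2}.
\end{equation}
The series converges on every $L^p(\R)$ and shows that $B$ has a bounded, continuous, symmetric kernel $B(x,y)$. The last expression shows that $0\le B\le I$ on $L^2(\R)$. The kernel may change sign, but not ahead of the wake.

\begin{proposition}\label{prop:pos}
$B(x,y)\ge\frac1{18}A(x-y)>0$ for all $x,y\ge0$.
\end{proposition}

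\begin{proof}
By symmetry we may take $0\le x\le y$. We have $B(\cdot,y)=A(\cdot-y)-A(rB(\cdot,y))$, and $\chi=A(\cdot-y)/A(y)$ lies in $[0,1]$ on $(-\infty,0]$. Lemma~\ref{lem:bound}, applied to $W=\chi-B(\cdot,y)/A(y)$, gives $B(s,y)\le\frac{17}9A(y)$ for $s\le0$. The mass of $A(x-\cdot)$ on $(-\infty,0]$ is at most $\frac12$. Therefore
\[
B(x,y)\ge A(x-y)-\tfrac{17}{18}A(y)\ge\tfrac1{18}A(x-y).\qedhere
\]
\end{proof}

The second estimate bounds the upward variation of an integral of $B$, taken in the original unweighted variables.

\begin{proposition}\label{prop:var}
For every $\ell>0$, the function $\Psi(y)=\int_0^\ell e^{c(y-x)/2}B(x,y)\dd x$ is of class $C^1$, and
\[
\int_0^\infty(\Psi')^+\le1 .
\]
\end{proposition}

\begin{proof}
The bounded function $\psi(y)=e^{-cy/2}\Psi(y)$ satisfies
\begin{equation}\label{eq:psi}
\psi=\chi-A(r\psi),\qquad\chi(y)=\int_0^\ell A(x-y)e^{-cx/2}\dd x ,
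\end{equation}
so it is of class $C^1$. Let $p=\int_0^\infty G$. For $y\le0\le x$ we have $A(x-y)\le A(x)$, and hence $0\le\chi\le p$ on $(-\infty,0]$. We apply Lemma~\ref{lem:bound} to $\chi/p$ and $W=(\chi-\psi)/p$. For the function $\omega(s)=r(-s)\Psi(-s)$, $s\ge0$, it yields
\begin{equation}\label{eq:omega}
\omega^+(s)\le(1+\alpha^2)\,p\,e^{-cs/2},\qquad\omega^-(s)\le(1+\alpha)\,p\,e^{-cs/2}.
\end{equation}
Put $K_a(s)=K(a,s-ca)$. Multiplying \eqref{eq:psi} by $e^{cy/2}$ gives $\Psi=\Psi_1+\Psi_2$, where
\[
\Psi_1(y)=\int_0^\ell G(x-y)\dd x,\qquad\Psi_2(y)=-\int_0^\infty\!\gamma(a)\int_0^\infty K_a(y+s)\,\omega(s)\dd s\dd a .
\]
Since $\Psi_1'(y)\le G(-y)$, we have $\int_0^\infty(\Psi_1')^+\le1-p$. It remains to show that $\int_0^\infty(\Psi_2')^+\le p$.

The Gaussian $K_a$ is unimodal. Setting $K_a^*(s)=K(a,(s-ca)^+)$, we therefore have
\[
\int_s^\infty(K_a')^-=K_a^*(s),\qquad\int_s^\infty(K_a')^+=K_a^*(s)-K_a(s).
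\]
Consequently,
\begin{equation}\label{eq:Psi2}
\int_0^\infty(\Psi_2')^+\le\int_0^\infty\!\gamma(a)\int_0^\infty\big[K_a^*\,\omega^++(K_a^*-K_a)\,\omega^-\big]\dd s\dd a .
\end{equation}
For $s\ge0$,
\[
e^{-cs/2}K_a(s)=e^{-c^2a/4}K(a,s)\qquad\text{and}\qquad e^{-cs/2}K_a^*(s)\le K(a,s).
\]
The inequality follows from the identity when $s\ge ca$, and from $cs/2\ge s^2/(4a)$ when $0\le s<ca$. Inserting these relations and \eqref{eq:omega} into \eqref{eq:Psi2}, we conclude that
\[
\int_0^\infty(\Psi_2')^+\le(1+\alpha^2)\,p\cdot\frac12+(1+\alpha)\,p\cdot\frac{1-\alpha}2=p .\qedhere
\]
\end{proof}

\section{Bistable waves for the convolution equation}\label{sec:waves}

Wavefronts depend only on the restriction of $f$ to $[0,M]$. In this section we may thus assume that $f\in C^1(\R)$ is affine on $(-\infty,0]$ and on $[M,\infty)$.

\subsection{Shape and nondegeneracy}

Let $\phi$ be the profile of a bistable wavefront with speed $c$. Since $G\in W^{1,1}$, we have $\phi'\in X$. We set
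\[
q=f'(\phi),\qquad v_0=-\phi',\qquad\text{so that}\qquad v_0=G(qv_0).
\]
The limits of $q$ at $\pm\infty$ lie in $(-1,1)$, so Lemma~\ref{lem:decay} applies.

If $m=1$, let $E=\R$. If $m<1$, let $E=[z_0,\infty)$, where $z_0$ is the largest point at which $\phi=m$. Then $q\ge0$ on $E$, and $-\rho\le q\le0$ outside $E$. Let $B$ be given by \eqref{eq:B} with $r=q^-$. Its kernel is positive on $E\times E$. This follows from Proposition~\ref{prop:pos} and a translation if $m<1$, and from $B=A$ if $m=1$. Every bounded solution of $v=G(qv)$ satisfies $\tilde v\in L^1\cap L^\infty$ and $(I+Aq^-)\tilde v=A(q^+\tilde v)$, that is,
\begin{equation}\label{eq:reduced}
\tilde v=B(q^+\tilde v).
\end{equation}

\begin{proposition}\label{prop:shape}
We have $\phi'<0$ on $E$, and $\phi>m$ outside $E$.
\end{proposition}

\begin{proof}
The function $q^+v_0$ is nonnegative, and its integral is $M>0$. Hence \eqref{eq:reduced} gives $v_0>0$ on $E$.

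Let $m<1$, and suppose that $\phi=m$ at some point to the left of $z_0$. After a translation, this point is $0$ and $z_0>0$. Since $\phi'(z_0)<0$, the number $d=\max_{[0,z_0]}\phi-m$ is positive. Let the maximum be attained at $\ell\in(0,z_0)$. The function $n=M-f(\phi)$ satisfies $n'=qv_0$, and
\[
n(0)=n(z_0)=0,\qquad0\le n\le\rho d\ \text{ on }[0,z_0],\qquad n'\ge0\ \text{ on }[z_0,\infty).
\]
Take now $r=q^-\one_{(-\infty,0]}$, which satisfies \eqref{eq:r}. Let $B_0$ be the corresponding operator \eqref{eq:B}, and let $\Psi$ be the corresponding function of Proposition~\ref{prop:var}. Then $\tilde v_0=B_0(\one_{(0,\infty)}q\tilde v_0)$, and $\Psi>0$ on $[0,\infty)$ by Proposition~\ref{prop:pos}. Therefore
\[
-d=\int_0^\ell v_0=\int_0^\infty\Psi n'\ge\int_0^{z_0}\Psi n'=-\int_0^{z_0}\Psi'n\ge-\rho d\int_0^\infty(\Psi')^+\ge-\rho d .
\]
This contradicts $\rho<1$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
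The bounded solutions of $v=G(qv)$ are the multiples of $v_0$. Moreover, the self-adjoint operator $\mathcal T=A^{1/2}qA^{1/2}$ on $L^2(\R)$ satisfies $-\rho I\le\mathcal T\le I$.
\end{proposition}

\begin{proof}
We use the standard ground state substitution. Let $g\in L^2(\R)$ be real, and write $g=h\tilde v_0$ on $E$. Equation \eqref{eq:reduced} for $v_0$ and the symmetry of $B$ give
\begin{multline}\label{eq:ground}
\int q^+g^2-\langle B(q^+g),q^+g\rangle\\
=\frac12\iint_{E\times E}B(x,y)\,(q^+\tilde v_0)(x)\,(q^+\tilde v_0)(y)\,\big(h(x)-h(y)\big)^2\dd x\dd y\ge0 .
\end{multline}
If $v$ is a real bounded solution of $v=G(qv)$, the left-hand side vanishes for $g=\tilde v$. Then $h$ is constant on $\{q>0\}$, and \eqref{eq:reduced} shows that $v$ is a multiple of $v_0$.

Next, put $\mathcal D=I+A^{1/2}q^-A^{1/2}$ and $N=\sqrt{q^+}\,A^{1/2}\mathcal D^{-1/2}$, so that $NN^*=\sqrt{q^+}\,B\sqrt{q^+}$. The functions $\sqrt{q^+}\,g$ are dense in $L^2(\{q>0\})$, so \eqref{eq:ground} gives $NN^*\le I$. Hence $N^*N\le I$. This means that $A^{1/2}q^+A^{1/2}\le\mathcal D$, or $\mathcal T\le I$. The lower bound follows from $q\ge-\rho$ and $A\le I$.
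\end{proof}

We shall need two more facts. Let $G_1=\int_0^\infty a\gamma(a)K(a,\cdot+ca)\dd a$, and define
\[
\mathcal L(v)=\int_\R e^{cz}q(z)v_0(z)v(z)\dd z .
\]
This functional is bounded on $X$ by Lemma~\ref{lem:decay}. The first fact is that
\begin{equation}\label{eq:transv}
\mathcal L\big(v-G(qv)\big)=0\quad\text{for all }v\in X,\qquad\mathcal L\big(G_1(qv_0)\big)>0 .
\end{equation}
The identity holds because $e^{cx}G(x-y)$ is symmetric in $x$ and $y$. For the inequality, note that $\mathcal L(G_1(qv_0))=\langle\tilde G_1(q\tilde v_0),q\tilde v_0\rangle$ and that $\tilde G_1$ has a positive Fourier transform.

The second fact is that $q$ has a decomposition
\begin{equation}\label{eq:split}
q=q_1+q_2,\qquad\|q_1\|<1,\qquad q_2\in C_c(\R).
\end{equation}
Multiplication by $q_2$, followed by convolution with an integrable kernel, is compact by the Arzel\`a--Ascoli theorem. Hence $I-Gq$ is Fredholm of index zero on $X$, and also on the space $C_0(\R)$ of continuous functions vanishing at infinity.

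\subsection{Continuation with respect to the age structure}

For $s\in[0,1]$ let $\gamma_s(a)=(1-s)e^{-a}+s\gamma(a)$, and let $G_{s,c}$ be the corresponding kernel. Let $\Sigma\subset[0,1]\times\R\times X$ be the set of triples $(s,c,\phi)$ such that $\phi$ is the profile of a bistable wavefront for $\gamma_s$, with speed $c$ and $\phi(0)=\theta$.

\begin{lemma}\label{lem:compact}
The set $\Sigma$ is compact.
\end{lemma}

\begin{proof}
Fix $0<\delta_1<\theta<\delta_2<m$. Let $(s,c,\phi)\in\Sigma$ and $p=\int_0^\infty G_{s,c}$. Evaluating \eqref{eq:profile} at the points where $\phi=\delta_1$ and $\phi=\delta_2$, we get
\[
\delta_1\le pM+f(\delta_1),\qquad\delta_2\ge p\min\{f(\delta_2),m\}.
\]
Thus $p$ stays away from $0$ and $1$. On the other hand, $p\to0$ as $c\to+\infty$ and $p\to1$ as $c\to-\infty$, uniformly in $s$. So the speeds are bounded.

Let $(s_n,c_n,\phi_n)\in\Sigma$ with $(s_n,c_n)\to(s,c)$, and write $G=G_{s,c}$. The functions $\phi_n$ are uniformly Lipschitz. Any sequence of their translates therefore has a locally uniform limit point $\psi$, with $\psi=Gf(\psi)$, $0\le\psi\le M$, and $\min\{\psi,m\}$ nonincreasing. If $\psi$ has a limit at $+\infty$ or $-\infty$, this limit is a fixed point of $f$. Moreover,
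\begin{equation}\label{eq:liouville}
\psi=Gf(\psi)\ \text{ and }\ m\le\psi\le M\quad\Longrightarrow\quad\psi\equiv1,
\end{equation}
because $\|\psi-1\|\le\rho\|\psi-1\|$ in that case.

Let $x_n<0<y_n$ satisfy $\phi_n(x_n)=\delta_2$ and $\phi_n(y_n)=\delta_1$. We claim that $y_n-x_n$ is bounded. If not, we obtain limits $\psi_1$ of $\phi_n(\cdot+y_n)$ and $\psi_2$ of $\phi_n(\cdot+x_n)$ such that $\psi_1\le\delta_2$ and $\psi_2\ge\delta_1$. Then $\psi_1$ decreases from $\theta$ to $0$, while $\psi_2\ge\theta=\psi_2(+\infty)$. For every bounded monotone $g$,
\[
\int_\R(g-Gg)=c\,\bar a_s\,\big(g(-\infty)-g(+\infty)\big),
\]
where $\bar a_s$ is the mean of $\gamma_s$. Since $\psi_1=Gf(\psi_1)<G\psi_1$, the choice $g=\psi_1$ gives $c<0$. The nonconstant function $g=\min\{\psi_2,m\}$ satisfies $g\le f(\psi_2)$ and $g\le m$, and hence $Gg\le g$. This gives $c\ge0$, a contradiction.

Consequently a subsequence of $\phi_n$ converges locally uniformly to a function $\phi$ that takes both values $\delta_1$ and $\delta_2$. It follows that $\phi(+\infty)=0$ and $\liminf_{z\to-\infty}\phi\ge m$. Applying \eqref{eq:liouville} to limits of translates of $\phi$, we find $\phi(-\infty)=1$. Thus $(s,c,\phi)\in\Sigma$.

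By monotonicity, the convergence is uniform near $+\infty$, and also near $-\infty$ if $m=1$. If $m<1$, then $\phi_n\ge m$ on a fixed left half-line for large $n$. By \eqref{eq:liouville}, $\phi_n(z_n)\to1$ whenever $z_n\to-\infty$. The convergence is again uniform.
\end{proof}

\begin{lemma}\label{lem:open}
Near each of its points $(s_*,c_*,\phi_*)$, the set $\Sigma$ is the graph of a continuous map $s\mapsto(c,\phi)$ defined on a neighborhood of $s_*$ in $[0,1]$.
\end{lemma}

\begin{proof}
Consider the $C^1$ map
\[
(s,c,\phi)\longmapsto\big(\phi-G_{s,c}f(\phi),\ \phi(0)-\theta\big)\in C_0(\R)\times\R,\qquad\phi\in\phi_*+C_0(\R).
\]
Its derivative with respect to $(c,\phi)$ at the given point is
\[
(\dot c,v)\longmapsto\big(v-G(qv)+\dot c\,G_1(qv_0),\ v(0)\big),
\]
a Fredholm operator of index zero. On its kernel, \eqref{eq:transv} gives $\dot c=0$. Then $v$ is a multiple of $v_0$, and $v=0$ because $v_0(0)>0$. The implicit function theorem provides a locally unique continuous branch of solutions $(c,\phi)$ of \eqref{eq:profile}. We must check that they are wavefronts.

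Since $\phi'=G_{s,c}'f(\phi)$, the derivative $\phi'$ is also uniformly close to $\phi_*'$. If $m=1$, let $E=\R$. If $m<1$, Proposition~\ref{prop:shape} and $\phi_*(-\infty)>m$ show that, for $s$ near $s_*$, the set $E=\{\phi\le m\}$ is a right half-line. Let now $q=f'(\phi)$ and $v=-\phi'$. In both cases $q\ge0$ on $E$ and $-\rho\le q\le0$ outside $E$. Hence \eqref{eq:reduced} holds, with a kernel $B$ that is positive on $E\times E$.

Choose $Z$ large, and then $s$ close to $s_*$. We obtain $v>0$ on $E\cap[-Z,Z]$, and $q\le\nu$ outside $[-Z,Z]$ for some $\nu\in(0,1)$. The function $g=\one_E\,\tilde v^-\in L^2$ thus satisfies
\[
0\le g\le B(q^+g)\le\nu Bg\qquad\text{on }E .
\]
Since $\|B\|_{L^2\to L^2}\le1$, we get $g=0$. So $\min\{\phi,m\}$ is nonincreasing, and $\phi\ge0$. Finally $\phi\le M$, by monotonicity if $m=1$ and because $f\le M$ if $m<1$.
\end{proof}

\section{Asymptotic behavior of the linearized equation}\label{sec:linear}

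Fix a bistable wavefront and keep the notation $q$, $v_0$, $\mathcal T$, $\mathcal L$. The linearization of \eqref{eq:renewal} at $\phi$ is the Volterra equation
\begin{equation}\label{eq:lin}
v(t)=\int_0^tk(a)v(t-a)\dd a+F(t),\qquad k(a)=\gamma(a)S(a)q .
\end{equation}
The semigroup $S$ is norm continuous for $a>0$. Hence $k$ is Bochner measurable as an operator-valued function, and $\|k(a)\|\le Ce^{-\unmu a}$. On the complexification of $X$, its Laplace transform is
\[
\hat k(\lambda)=G^\lambda q,\qquad G^\lambda(z)=\int_0^\infty\gamma(a)e^{-\lambda a}K(a,z+ca)\dd a,\qquad\Re\lambda>-\unmu .
\]

\begin{proposition}\label{prop:spectrum}
If $\Re\lambda\ge0$ and $\lambda\ne0$, then $I-\hat k(\lambda)$ is injective.
\end{proposition}

\begin{proof}
Let $v=G^\lambda(qv)$. Since $|G^\lambda|\le G$, Lemma~\ref{lem:decay} gives $\tilde v\in L^2$. In the weighted variable the equation reads $\tilde v=A^{1/2}\Theta A^{1/2}(q\tilde v)$, where $\Theta$ is the Fourier multiplier with symbol
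\[
\Theta(\zeta)=\frac{H(-\lambda-c^2/4-\zeta^2)}{H(-c^2/4-\zeta^2)} .
\]
This number is the average of $e^{-\lambda a}$ with respect to a probability density. Hence $|\Theta(\zeta)|<1$ for every $\zeta$. The function $g=A^{1/2}(q\tilde v)$ satisfies $g=\mathcal T\Theta g$, and $\|\mathcal T\|\le1$ by Proposition~\ref{prop:nondeg}. Thus $\|g\|_{L^2}\le\|\Theta g\|_{L^2}$. By Plancherel's theorem $g=0$, and so $v=0$.
\end{proof}

\begin{theorem}\label{thm:linear}
There are $\eta\in(0,\unmu)$ and $C>0$ with the following property. If $F\in C([0,\infty);X)$ and $\|F(t)\|\le\delta e^{-\unmu t}$, then the solution of \eqref{eq:lin} satisfies, for some $\sigma\in\R$,
\[
|\sigma|+e^{\eta t}\|v(t)-\sigma v_0\|\le C\delta\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Choose $\eta_0\in(0,\unmu)$ such that $\|q_1\|H(\eta_0)<1$, with $q_1$ as in \eqref{eq:split}. In the half-plane $\Re\lambda>-\eta_0$, the operators $I-\hat k(\lambda)$ form an analytic family, and each is the sum of an invertible and a compact operator. By the Riemann--Lebesgue lemma, $\|\hat k(\lambda)\|\to0$ as $|\lambda|\to\infty$ in this half-plane. The analytic Fredholm theorem shows that $(I-\hat k(\lambda))^{-1}$ is meromorphic there, with finitely many poles. By Proposition~\ref{prop:spectrum}, we can choose $\eta\in(0,\eta_0)$ so that $0$ is the only pole with $\Re\lambda\ge-\eta$.

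Write the Laurent series at $0$ as $\lambda^{-n}(R_0+\lambda R_1+\cdots)$, with $R_0\ne0$. Then $(I-Gq)R_0=0$, so the range of $R_0$ is spanned by $v_0$. If $n\ge2$, we would also have $(I-Gq)R_1+G_1qR_0=0$, and applying $\mathcal L$ would contradict \eqref{eq:transv}. Hence the pole is simple.

For $\tau>-\unmu$, the Cauchy--Schwarz inequality in $z$ and Plancherel's theorem in $a$ give
\begin{align*}
\int_\R\|G^{\tau+i\omega}\|_{L^1}^2\dd\omega&\le2\pi^2\int_0^\infty\gamma(a)^2e^{-2\tau a}\int_\R(1+z^2)K(a,z+ca)^2\dd z\dd a\\
&\le2\pi^2\int_0^\infty\gamma(a)^2e^{-2\tau a}\,\frac{1+2a+c^2a^2}{\sqrt{4\pi a}}\dd a<\infty .
\end{align*}
Let $R=\sum_{n\ge1}k^{*n}$ be the resolvent kernel of \eqref{eq:lin}. The function $R-k$ is continuous and exponentially bounded, with Laplace transform $\hat k^2(I-\hat k)^{-1}$. By the last estimate, this transform is integrable in norm on every vertical line in $\Re\lambda\ge-\eta$ other than the imaginary axis. We use the inversion formula and move the contour to $\Re\lambda=-\eta$. The residue at $0$ is $\hat k(0)^2R_0=R_0$, and we obtain
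\[
\|R(t)-R_0\|\le Ce^{-\eta t}.
\]
Since $v=F+R*F$, the conclusion holds with $\sigma v_0=R_0\int_0^\infty F(t)\dd t$. The number $\sigma$ is real because $v$ is real.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemmas~\ref{lem:compact} and \ref{lem:open}, the number of points of $\Sigma$ above $s$ is finite and locally constant. It is therefore constant on $[0,1]$. For $s=0$, equation \eqref{eq:profile} becomes
\[
\phi''+c\phi'+f(\phi)-\phi=0,\qquad\phi(-\infty)=1,\qquad\phi(+\infty)=0 .
\]
Since $f(u)<u$ on $(1,M]$, a solution with values in $[0,M]$ has no maximum above $1$. Under Assumption~\ref{as1}-(ii), this problem has exactly one solution $(c,\phi)$ with $0\le\phi\le1$, up to translation, and this solution is decreasing \cite[Section~2]{FM}. Hence there is exactly one point $(s,c(s),\phi(s))\in\Sigma$ for each $s$, and it depends continuously on $s$. The case $s=1$ gives existence and uniqueness. The statement on $\phi'$ is Proposition~\ref{prop:shape}.

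Let $\mathcal I=\int_0^1(f(u)-u)\dd u$. For $s=0$ we have $c\int(\phi')^2=\mathcal I$. By continuity, it suffices to show that $c(s)=0$ implies $\mathcal I=0$. We argue as in \cite[Section~5]{GHK}. Put $b=f(\phi)$; then $b'\in L^1$ by Lemma~\ref{lem:decay}. If $c=0$, the kernel $G$ is even, and integration by parts gives $\int(Gb)b'=-1-\int(Gb)b'$. Thus
\[
-\frac12=\int_\R\phi\,b'=-1+\int_0^1f(u)\dd u ,
\]
which means that $\mathcal I=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We work in the moving frame. Let $\delta=\|u_0-U\|_Y$, and let $v$ and $\sigma$ be given by Theorem~\ref{thm:linear} for $F=F[u_0-U]$. The difference $y=w-\phi$ solves \eqref{eq:lin} with the additional source
\[
\int_0^t\gamma(a)S(a)\big[f(\phi+y)-f(\phi)-qy\big](t-a)\dd a .
\]
The bracket is $o(\|y\|)$, because $f'$ is uniformly continuous on bounded sets. Fix $T>0$. Gronwall's inequality gives first $\|y(t)\|\le C_T\delta$, and then $\|y(t)-v(t)\|=o(\delta)$ as $\delta\to0$, uniformly in $u_0$ and in $t\in[0,T]$. Since $\phi'\in X$ and $|\sigma|\le C\delta$, we also have $\phi+\sigma v_0=\phi_\sigma+o(\delta)$. Hence
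\[
\|w(t)-\phi_\sigma\|\le C\delta e^{-\eta t}+o(\delta)\qquad\text{on }[0,T].
\]
We apply \eqref{eq:Y} to the wave $U_\sigma$, and use $\|U-U_\sigma\|_Y\le C|\sigma|$. This gives
\[
\|u(T)-U_\sigma\|_Y\le C_1\delta e^{-\eta T}+o(\delta),
\]
with $C_1$ independent of $T$. Choose $T$ so that $C_1e^{-\eta T}\le\frac14$. Then choose $\eps$ so that the right-hand side is at most $\delta/2$ whenever $\delta\le\eps$.

By translation invariance the argument can be repeated. It produces $\xi_0=0,\xi_1,\xi_2,\dots$ such that
\[
\|u(nT)-U_{\xi_n}\|_Y\le2^{-n}\delta,\qquad|\xi_{n+1}-\xi_n|\le C2^{-n}\delta .
\]
Gronwall's inequality and \eqref{eq:Y} control the intermediate times. Thus \eqref{eq:stab} holds with $\xi=\lim\xi_n$ and with the exponent $(\log2)/T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Suppose that $\phi\le1$. Since $M>1$, there is $z_1>z_0$ with $f(\phi(z_1))=1$. Then $f(\phi)-1$ is nonnegative on $(-\infty,z_1]$, is at least $-1$ on $(z_1,\infty)$, and is bounded below by a positive constant on an interval $\mathcal J\subset(-\infty,z_1)$ around $z_0$. For $y\ge x$ and $d\ge0$,
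\[
K(a,x-y-d)\le e^{-d(y-x)/2a}K(a,x-y).
\]
Cover $(z_1,\infty)$ by consecutive right translates of $\mathcal J$. It follows that, as $z\to-\infty$, the mass of $K(a,z+ca-\cdot)$ on $(z_1,\infty)$ is negligible compared with its mass on $\mathcal J$, uniformly for bounded $a$. Hence $\phi-1=G(f(\phi)-1)>0$ near $-\infty$, a contradiction.

(ii) Take $\mu\equiv\frac12$ and $\beta(a)=a^{n-1}e^{-a/2}/(n-1)!$, so that $H(-\lambda)=(1+\lambda)^{-n}$. The number $\lambda=|f'(1)|^{1/n}e^{i\pi/n}-1$ solves $f'(1)H(-\lambda)=1$, and $\Re\lambda>0$ if $n$ is large. Suppose that a traveling wave $(c,U)$ satisfies \eqref{eq:stab}, and take $u_0=(1+\delta\Re e^{-\lambda a})U$. By Picard iteration in \eqref{eq:renewal}, the limit $y_\delta(t)=w(t,-\infty)$ exists, and
\[
y_\delta(t)=\int_0^t\gamma(a)f(y_\delta(t-a))\dd a+\int_t^\infty\gamma(a)\big(1+\delta\Re e^{\lambda(t-a)}\big)\dd a .
\]
Estimate \eqref{eq:stab} gives $|y_\delta(t)-1|\le C\delta$ for all $t$ and small $\delta>0$. As $\delta\to0$, however, $(y_\delta-1)/\delta$ converges locally uniformly to the solution of the linearized equation. This solution is the unbounded function $\Re e^{\lambda t}/f'(1)$.
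\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We work in the moving frame. Picard iteration in \eqref{eq:renewal} gives $0\le w\le M$. By Theorem~\ref{thm2}, it is enough to show that $u$ approaches a translate of $U$ along a sequence of times.

\emph{Step 1: behavior at spatial infinity.} We claim that
\begin{equation}\label{eq:ends}
\limsup_{z\to+\infty}w(t,z)\to0\quad\text{and}\quad\limsup_{z\to-\infty}|w(t,z)-1|\to0\qquad\text{as }t\to\infty .
\end{equation}
The functions $\overline f(u)=f(\min\{u,m\})$ and $\underline f=\min\{\overline f,f(M)\}$ are nondecreasing, and $\underline f\le f\le\overline f$ on $[0,M]$. By Fatou's lemma, the continuous function $y(t)=\limsup_{z\to+\infty}w(t,z)$ satisfies
\[
y(t)\le\int_0^t\gamma(a)\overline f(y(t-a))\dd a+\theta_-\int_t^\infty\gamma .
\]
So there is no first time at which $y$ reaches a level in $(\theta_-,\theta)$. Then $l=\limsup_{t\to\infty}y$ satisfies $l<\theta$ and $l\le f(l)$, and hence $l=0$.

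Since $\underline f(u)>u$ on $(\theta,m)$, the same reasoning shows that the quantity $\liminf_{t\to\infty}\liminf_{z\to-\infty}w$ is at least $m$, and hence at least $\underline f(m)=f(M)$. If $m=1$, this proves \eqref{eq:ends}. If $m<1$, then $f(M)>m$. The upper limit $l$ of the second quantity in \eqref{eq:ends} then satisfies $l\le\rho l$, and so $l=0$.

\emph{Step 2: reduction to a monotone equation.} Put $g(u)=(f(u)+\kappa u)/(1+\kappa)$. The series $\Gamma=(1+\kappa)\sum_{n\ge0}(-\kappa)^n\gamma^{*(n+1)}$ shows that $\int\Gamma=1$, and that $\Gamma(a)\le Ce^{-\eta_1a}$ for any $\eta_1\in(0,\unmu)$ with $\kappa H(\eta_1)<1$. By the semigroup property,
\[
(I+\kappa G)\int_0^\infty\Gamma(a)S(a)\dd a=(1+\kappa)G .
\]
The pairs $(\gamma,f)$ and $(\Gamma,g)$ therefore have the same profiles. The second pair satisfies Assumption~\ref{as1} with $m=1$. Applying Theorem~\ref{thm1} to both pairs, we see that $\phi'<0$ on all of $\R$.

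In the same way, we substitute $f(w)=(1+\kappa)g(w)-\kappa w$ in \eqref{eq:renewal} and solve for the linear term. Setting $w(t)=\phi$ for $t<0$, we obtain for $t\geq0$
\begin{equation}\label{eq:mono}
w(t)=\int_0^\infty\Gamma(a)S(a)g(w(t-a))\dd a+F_1(t),\qquad\|F_1(t)\|\le Ce^{-\eta_1t}.
\end{equation}
Redefine $g$ outside $[0,M]$ as an affine $C^1$ extension. Then $0\le g'\le L$ on $\R$ for some $L$. Moreover, there are $\eps>0$ and $\nu\in(0,1)$ such that $g'\le\nu$ outside $(2\eps,1-2\eps)$. Since $g(u)<u$ for $u>1$, equation \eqref{eq:mono} also gives
\begin{equation}\label{eq:sup}
\limsup_{t\to\infty}\,\sup_zw(t,z)\le1 .
\end{equation}

\emph{Step 3: trapping between two translates.} We adapt the barriers of \cite{Chen,FM}; see also \cite[Section~3]{GHK}. Choose $\sigma_0$ such that $|\phi'|\ge1/\sigma_0$ wherever $\eps/2\le\phi\le1-\eps/2$. For $0<d\le\eps/2$, $y\ge\sigma_0d$ and $z\in\R$, we have
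\begin{equation}\label{eq:barrier}
\pm\big[g(\phi(z\pm y)\pm d)-g(\phi(z))\big]\le\nu d .
\end{equation}
Indeed, the left-hand side is nonpositive if $\eps\le\phi(z)\le1-\eps$, and otherwise the bound $g'\le\nu$ applies. For arbitrary $d,y\ge0$, the left-hand side is at most $Ld$.

Choose $0<a_1<a_2$ and $\omega\in(0,\eta_1)$ such that
\[
\vartheta:=\int_0^\infty\Gamma(a)e^{\omega a}\big(\nu+L\one_{\{a\notin[a_1,a_2]\}}\big)\dd a<1 .
\]
Put $d_0=\frac\eps2e^{-\omega a_2}$ and $\sigma=\sigma_0/(1-e^{-\omega a_1})$. For constants $t_0,h$ to be chosen and all $t\in\R$, define
\[
d(t)=d_0e^{-\omega(t-t_0)},\qquad w_\pm(t,z)=\phi\big(z\mp h\pm\sigma d(t)\big)\pm d(t).
\]
For $t\ge t_0$ and $a\in[a_1,a_2]$, inequality \eqref{eq:barrier} applies with $d=d(t-a)$ and $y=\sigma(d(t-a)-d(t))$. Hence
\[
\pm\Big[w_\pm(t)-\int_0^\infty\Gamma(a)S(a)g(w_\pm(t-a))\dd a\Big]\ge(1-\vartheta)d(t)\ge\|F_1(t)\|\qquad\text{for }t\ge t_0,
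\]
provided that $t_0$ is large.

Let $d_0e^{\omega t_1}=M$. For $t\le t_0-t_1$ we have $d(t)\ge M$, and so $w_-\le w\le w_+$. By \eqref{eq:ends} and \eqref{eq:sup}, the same inequalities hold on the compact interval $[t_0-t_1,t_0]$ if we take first $t_0$ and then $h$ large. Gronwall's inequality for $\|(w-w_+)^+\|$ and $\|(w_--w)^+\|$ extends them to $t\ge t_0$. In particular,
\begin{equation}\label{eq:trap}
\phi_{-h}-d(t)\le w(t)\le\phi_h+d(t)\qquad\text{for }t\ge t_0 .
\end{equation}

\emph{Step 4: sliding.} By \eqref{eq:trap}, there is a smallest $\xi\in[-h,h]$ such that $\|(w(t)-\phi_\xi)^+\|\to0$. Choose $Z$ so that, for large $t$ and $|\xi'-\xi|\le1$, both $w(t)$ and $\phi_{\xi'}$ are at most $2\eps$ on $(Z,\infty)$ and at least $1-2\eps$ on $(-\infty,-Z)$.

Suppose that $\liminf_{t\to\infty}\min_{[-Z,Z]}(\phi_\xi-w(t))>0$. Then, for some $\xi'\in(\xi-1,\xi)$ and all large $t$, we have $w(t)\le\phi_{\xi'}$ on $[-Z,Z]$. Thus $g(w)-g(\phi_{\xi'})\le\nu(w-\phi_{\xi'})^+$ on $\R$. By \eqref{eq:mono}, the number $l=\limsup_{t\to\infty}\|(w(t)-\phi_{\xi'})^+\|$ satisfies $l\le\nu l$. So $l=0$, which contradicts the minimality of $\xi$.

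Hence there are $t_n\to\infty$ and $z_n\to z_\infty$ such that $\phi_\xi(z_n)-w(t_n,z_n)\to0$. The integral in \eqref{eq:mono} is uniformly continuous in $(t,z)$, since it is the convolution of a bounded function with a kernel in $L^1(\R^2)$. Along a subsequence, $w(t_n+\cdot,\cdot)$ thus converges locally uniformly to a function $w_\infty$ that solves \eqref{eq:mono} with $F_1=0$ for all $t\in\R$. We have $w_\infty\le\phi_\xi$, with equality at $(0,z_\infty)$.

The heat kernel is positive, and $g$ is strictly increasing on $[0,M]$. Therefore equality at a point $(t,z)$ implies $w_\infty(t-a)\equiv\phi_\xi$ for every $a$ in the support of the measure $\Gamma(a)\dd a$. This support has positive Lebesgue measure. By Steinhaus' theorem its sum with itself contains an interval, so its finite sums cover a half-line $[\tau,\infty)$. Thus $w_\infty(t)=\phi_\xi$ for all $t\le-\tau$.

By \eqref{eq:trap}, $w(t_n+t)\to\phi_\xi$ in $X$ for each $t\le-\tau$. Inequality \eqref{eq:Y} and dominated convergence give $\|u(t_n-\tau)-U_\xi\|_Y\to0$, as required. The last assertion of the theorem follows by taking a traveling wave as the initial datum.
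\end{proof}

\end{document}
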